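\documentclass[a4paper, 11pt]{article}
\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage{geometry}

\newcommand{\STAB}{\mathrm{STAB}}
\newcommand{\Plo}{P_\mathrm{LO}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Facet-defining graphs and critical facet-graphs:\\
a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Critical facet-graphs and facet-defining graphs are two weighted versions of
$\alpha$-critical graphs. The first give facets of stable set polytopes, and
the second give facets of the linear ordering polytope. The main result of
Doignon, Fiorini and Joret (2009) states that a weighted graph is
facet-defining if and only if it is a shrinking of a $1$-critical facet-graph,
and that its subdefect is then the defect of that facet-graph. We give a short
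proof of this result, in a corrected form, directly from the definitions. The
`only if' part holds as stated. The `if' part is false, as we show with a
$1$-critical facet-graph on $48$ vertices. It becomes true when one requires
that deleting any $k$ edges of the facet-graph raises its weighted stability
number by at most $k$. This requirement is also necessary for the defect and
the subdefect to agree.
\end{abstract}

\section{Introduction}

Call a graph \emph{$\alpha$-critical} if deleting any one of its edges creates
a larger stable set. Connected graphs of this kind yield facets of two
different polytopes: the stable set polytope, by work of
Chv\'atal~\cite{C75}, and the linear ordering polytope, by work of
Koppen~\cite{K95}. Both constructions have been extended to vertex-weighted
graphs. The first extension leads to the \emph{critical facet-graphs} of
Sewell~\cite{S90} and Lipt\'ak and Lov\'asz~\cite{LL00,LL01}, the second to the
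\emph{facet-defining graphs} of Christophe, Doignon, Fiorini and
Joret~\cite{CDF04,DFJ06}.

Doignon, Fiorini and Joret~\cite{DFJ09} linked the two classes. Their main
result, Proposition~1 in~\cite{DFJ09}, makes three assertions (the terms are
defined below):
\begin{enumerate}[(1)]
\item every facet-defining graph is a shrinking of a $1$-critical facet-graph;
\item every shrinking of a $1$-critical facet-graph is facet-defining;
\item the subdefect of the shrinking is the defect of the facet-graph.
\end{enumerate}
Their proof, the only one we know of, draws on a theorem from Fiorini's
facet-recycling paper~\cite{F06}, on a subdivision lemma credited to
Wolsey~\cite{W76}, and on several properties of facet-defining graphs
from~\cite{CDF04,DFJ06}.

Our aim is a proof that needs none of these results. The statement cannot be
proved exactly as printed, because assertions (2) and (3) are false in general.
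We prove (1) unchanged. We prove (2) and (3) for those $1$-critical
facet-graphs in which deleting any $k$ edges raises the weighted stability
number by at most $k$. The facet-graph produced in (1) has this property, so
the result is still an equivalence. Moreover, (3) fails for every facet-graph
without the property, so the added hypothesis cannot be weakened. In
\cite[Lemma~3]{DFJ09} it is claimed to hold automatically.

The proof rests on one observation. A linear ordering, a vertex set of a
subdivision of $G$, and a stable set of the full subdivision of $G$ can each be
read as a vertex set of $G$ in which some edges may be overcounted. One lemma
of a few lines handles all three readings, and what remains is a handful of
exchange arguments.

Several ingredients are not ours. The full subdivision is the one used
in~\cite{DFJ09}. The condition that we call rigidity, and its relation to
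facets, come from~\cite{CDF04,DFJ06}, as do Lemma~\ref{lem-basic}(A) and the
statements of Lemmas~\ref{lem-lo} and~\ref{lem-shrink}; we reprove all that we
use. Swapping consecutive nodes is a standard technique for the linear ordering
polytope (see~\cite{GJR85}), and the use of edge strengths as coefficients is
due to Fiorini~\cite{F06}. What we add is the common treatment of the three
readings, the direct passage from $G$ to the stable sets of its full
subdivision, and the correction.

Section~\ref{sec-prelim} collects the definitions. The corrected result is
stated and proved in Section~\ref{sec-connection}. Section~\ref{sec-example}
gives the counterexample to (2) and (3) and locates the error in the earlier
argument.

\section{The two polytopes and their weighted graphs}
\label{sec-prelim}

All graphs are finite and simple. A \emph{weighted graph} $(G,a)$ consists of a
graph $G=(V,E)$ with at least three vertices and a positive integer $a(v)$ for
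each $v\in V$. For $T\subseteq V$ we write $a(T)$ for the total weight of $T$,
$E(T)$ for the set of edges inside $T$, and $\|T\|$ for $|E(T)|$. The symbol
$[P]$ equals $1$ if the statement $P$ holds and $0$ otherwise.

\subsection{Stable sets and critical facet-graphs}

Let $\alpha(G,a)$ be the largest weight of a stable set of $G$, and let
$\STAB(G)$ be the convex hull of the incidence vectors of the stable sets. We
call $(G,a)$ a \emph{facet-graph} if $G$ is connected and
$$
\sum_{v\in V}a(v)\,x_v\le\alpha(G,a)
$$
defines a facet of $\STAB(G)$. An edge $e$ has \emph{strength}
$\alpha(G-e,a)-\alpha(G,a)$. A facet-graph is \emph{critical} if all strengths
are positive, and \emph{$1$-critical} if they all equal $1$. The \emph{defect}
of $(G,a)$ is $a(V)-2\alpha(G,a)$.

\subsection{Linear orderings and facet-defining graphs}

The \emph{worth} of $T\subseteq V$ is $a(T)-\|T\|$, and $\beta(G,a)$ denotes
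the maximum worth. The \emph{subdefect} of $(G,a)$ is $a(V)-2\beta(G,a)$. It is
immediate that
$$
\beta(G,a)=\max_{F\subseteq E}\big(\alpha(G-F,a)-|F|\big).
$$
Hence the hypothesis described in the introduction can be written
$\alpha(G,a)=\beta(G,a)$.

Let $N$ be a finite set of \emph{nodes} that contains $V$ and a disjoint copy
$V'=\{v'\mid v\in V\}$ of $V$. A linear ordering of $N$ is encoded by the
numbers $x_{ij}=[i\text{ precedes }j]$, for distinct $i,j\in N$. The convex
hull of the resulting vectors is the \emph{linear ordering polytope} $\Plo^N$.
We call $(G,a)$ \emph{facet-defining} if its \emph{graphical inequality}
\begin{equation}
\label{eq-graphical}
\sum_{v\in V}a(v)\,x_{vv'}-\sum_{vw\in E}(x_{vw'}+x_{wv'})\le\beta(G,a)
\end{equation}
defines a facet of $\Plo^N$.

\subsection{Recognizing facets}

Let $\cF$ be a vector space of real functions on a finite set. A nonnegative,
nonzero function $f\in\cF$ is \emph{extreme in $\cF$} if every $g\in\cF$ that
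vanishes at all zeros of $f$ is a scalar multiple of $f$. Such an $f$ is then
extreme in every subspace of $\cF$ containing it.

We need only one fact about polytopes, the usual test for facets: a valid
inequality defines a facet if and only if its slack is extreme in the space of
affine functions, all regarded as functions on the vertices of the polytope.
(For a polytope of dimension $d$, the functions in this space that vanish on a
face of dimension $k$ form a subspace of dimension $d-k$.)

\section{The connection}
\label{sec-connection}

Replace the edges of $(G,a)$ by paths of odd length, possibly of length $1$,
and give weight $1$ to all new vertices. The result $(H,b)$ is a \emph{unit odd
subdivision} of $(G,a)$, and $(G,a)$ is a \emph{shrinking} of $(H,b)$. When
every path has length $3$ we obtain the \emph{full subdivision} $(G^*,a^*)$.

Let $\cQ(G)$ be the space of all functions on the subsets of $V$ of the form
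\begin{equation}
\label{eq-q}
q(T)=c+\sum_{v\in T}y_v+\sum_{e\in E(T)}y_e .
\end{equation}
The coefficients $c$, $y_v$, $y_e$ are determined by $q$. One member of
$\cQ(G)$ is
$$
\sigma(T)=\sigma_G(T):=\beta(G,a)-a(T)+\|T\|,
$$
which is nonnegative and whose zeros are the maximum worth sets. We say that
$(G,a)$ is \emph{rigid} if $\sigma$ is extreme in $\cQ(G)$. (In other words,
$\sigma\ge0$ defines a facet of Padberg's Boolean quadric polytope~\cite{P89}
of $G$.)

\begin{lemma}
\label{lem-basic}
If $(G,a)$ is rigid, then
\begin{enumerate}[(A)]
\item for each edge $uv$, every subset of $\{u,v\}$ is the intersection of
$\{u,v\}$ with some maximum worth set;
\item for any two vertices, some maximum worth set contains exactly one of them;
\item $G$ is connected.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\sigma(\{t\})\ne\sigma(\varnothing)$ for every vertex $t$. So a
nonzero $q\in\cQ(G)$ that does not depend on some vertex is not a multiple of
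$\sigma$, and cannot vanish on all maximum worth sets. Since $|V|\ge3$, this
applies to $q(T)=[T\cap\{u,v\}=X]$ when $uv\in E$ and $X\subseteq\{u,v\}$,
which gives (A). It also applies to $q(T)=[u\in T]-[v\in T]$, which gives (B).
Finally, if $K\ne V$ were the vertex set of a component, then
$q(T)=\sigma(T\cap K)-\min_{Z\subseteq K}\sigma(Z)$ would be such a function
and would vanish on all maximum worth sets.
\end{proof}

We now make precise the `readings' of the introduction. A \emph{model} of $G$
is a finite set $\Omega$, together with a set $T_\omega\subseteq V$ for each
$\omega\in\Omega$ and a real function $\xi_e$ on $\Omega$ for each $e\in E$,
such that
\begin{itemize}
\item $\xi_e(\omega)\ge[e\subseteq T_\omega]$ for all $e$ and $\omega$;
\item every subset of $V$ equals $T_\omega$ for some \emph{exact} $\omega$,
that is, some $\omega$ for which all these inequalities are equalities.
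\end{itemize}
For $q$ as in~\eqref{eq-q}, define a function on $\Omega$ by
$$
\hat q(\omega):=c+\sum_{v\in T_\omega}y_v+\sum_{e\in E}y_e\,\xi_e(\omega),
$$
and let $\hat\cQ:=\{\hat q\mid q\in\cQ(G)\}$.

\begin{lemma}
\label{lem-model}
In any model, $\hat\sigma$ has minimum $0$, and its zeros are the exact
$\omega$ for which $T_\omega$ has maximum worth. Furthermore, $(G,a)$ is rigid
if and only if $\hat\sigma$ is extreme in $\hat\cQ$.
\end{lemma}

\begin{proof}
The first assertion follows from
$$
\hat\sigma(\omega)=\sigma(T_\omega)
+\sum_{e\in E}\big(\xi_e(\omega)-[e\subseteq T_\omega]\big).
$$
For exact $\omega$ we have $\hat q(\omega)=q(T_\omega)$. Hence the linear map
$q\mapsto\hat q$ is injective, and $\hat q$ vanishes at the zeros of
$\hat\sigma$ if and only if $q$ vanishes at the zeros of $\sigma$.
\end{proof}

Our first model consists of linear orderings.

\begin{lemma}
\label{lem-lo}
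A weighted graph is facet-defining if and only if it is rigid.
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of linear orderings of $N$. Put
$T_\omega:=\{v\in V\mid v\text{ precedes }v'\}$ and
$\xi_{vw}:=x_{vw'}+x_{wv'}$. If $v,w\in T_\omega$ then $\xi_{vw}(\omega)\ge1$,
since otherwise $v<v'<w<w'<v$. For $T=\{t_1,\dots,t_k\}\subseteq V$, the
ordering
\begin{equation}
\label{eq-order}
(V\setminus T)',\quad t_1,\,t_1',\,t_2,\,t_2',\,\dots,\,t_k,\,t_k',\quad
V\setminus T
\end{equation}
is exact and has $T_\omega=T$. Here $T$ may be listed in any order, the two
outer blocks may be ordered arbitrarily, and the nodes outside $V\cup V'$ may
be inserted anywhere. So we have a model. The members of $\hat\cQ$ are affine
functions of the $x_{ij}$, and $\hat\sigma$ is the slack
of~\eqref{eq-graphical}. By Lemma~\ref{lem-model}, facet-defining graphs are
rigid.

Conversely, let $(G,a)$ be rigid. Call an ordering \emph{tight} if it is a zero
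of $\hat\sigma$, and let $g$ be an affine function vanishing at all tight
orderings. By Lemma~\ref{lem-model} it is enough to show that $g\in\hat\cQ$.
As $x_{ij}+x_{ji}=1$, we may write $g$ with one variable for each pair of
nodes, using the variable that occurs in~\eqref{eq-graphical} when there is
one. Call the other pairs \emph{free}. Swapping two consecutive nodes that form
a free pair preserves tightness. So a free pair has coefficient $0$ in $g$ as
soon as its nodes are consecutive in some tight ordering. We find such an
ordering for each free pair, starting from~\eqref{eq-order} with $T$ of maximum
worth.
\begin{itemize}
\item A node outside $V\cup V'$ can be placed next to any other node.
\item If $vw\in E$, choose $T$ avoiding $v$ and $w$ (Lemma~\ref{lem-basic}(A)).
This settles $\{v,w\}$ and $\{v',w'\}$.
\item If $v$ and $w$ are distinct and nonadjacent, choose $T$ containing, say,
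$v$ but not $w$ (Lemma~\ref{lem-basic}(B)). With $v=t_k$ we can make $v,v',w$
consecutive, and a swap gives $v,w,v'$. With $v=t_1$ we can make $w',v,v'$
consecutive, and a swap gives $v,w',v'$. This settles the four pairs between
$\{v,v'\}$ and $\{w,w'\}$.
\end{itemize}
Finally, for $vw\in E$ choose $T$ containing $v$ and $w$
(Lemma~\ref{lem-basic}(A)). Comparing the tight orderings with
$(t_1,t_2)=(v,w)$ and $(t_1,t_2)=(w,v)$ shows that $x_{vw'}$ and $x_{wv'}$ have
the same coefficient in $g$. Thus $g\in\hat\cQ$.
\end{proof}

The second model consists of the vertex sets of a subdivision.

\begin{lemma}
\label{lem-shrink}
Let $(H,b)$ be a unit odd subdivision of $(G,a)$ with $2k$ new vertices. Then
$\beta(H,b)=\beta(G,a)+k$, so the two graphs have the same subdefect. If
$(H,b)$ is rigid, then so is $(G,a)$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of all $S\subseteq V(H)$, with $T_S:=S\cap V$. If the
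edge $e$ has become the path $p_0p_1\dots p_{2m+1}$, write $s_i:=[p_i\in S]$
and put
\begin{align*}
\xi_e(S)&:=m-\sum_{i=1}^{2m}s_i+\sum_{i=0}^{2m}s_is_{i+1}\\
&\phantom{:}=s_0s_1+(1-s_1)(1-s_2)+s_2s_3+\dots+s_{2m}s_{2m+1}.
\end{align*}
If $s_0,\dots,s_{2m}$ alternate between $0$ and $1$, then the last line equals
$s_0s_{2m+1}$. If they do not and $s_0=1$, then the first repetition
contributes a term equal to $1$. Hence $\xi_e(S)\ge s_0s_{2m+1}$, and equality
can be reached for any values of $s_0$ and $s_{2m+1}$. So we have a model, and
$\hat\cQ\subseteq\cQ(H)$. The definition of $\xi_e$ gives
$$
\hat\sigma(S)=\beta(G,a)+k-\big(b(S)-\|S\|\big),
$$
where edges are counted in $H$. As the minimum of $\hat\sigma$ is $0$, we get
$\beta(H,b)=\beta(G,a)+k$ and $\hat\sigma=\sigma_H$. The last assertion now
follows from Lemma~\ref{lem-model}.
\end{proof}

Here is the corrected form of \cite[Proposition~1]{DFJ09}.

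\begin{theorem}
\label{th-main}
The following are equivalent for a weighted graph $(G,a)$:
\begin{enumerate}[(i)]
\item $(G,a)$ is facet-defining;
\item the full subdivision $(G^*,a^*)$ is a $1$-critical facet-graph;
\item $(G,a)$ is a shrinking of a $1$-critical facet-graph $(H,b)$ with
$\alpha(H,b)=\beta(H,b)$.
\end{enumerate}
Moreover, the subdefect of $(G,a)$ equals the defect of $(G^*,a^*)$, and the
defect of every $(H,b)$ as in (iii).
\end{theorem}

\begin{proof}
The third model consists of the stable sets $S$ of $G^*$, with $T_S:=S\cap V$.
If the edge $e=uv$ has become the path $u\,p_e\,r_e\,v$, put
$\xi_e(S):=1-[p_e\in S]-[r_e\in S]$. Stability gives
$\xi_e(S)\ge[e\subseteq T_S]$. Any $T\subseteq V$ extends to an exact stable
set: for each edge not inside $T$, add one new vertex of its path that is
adjacent to an end outside $T$. So this is indeed a model, and
$\hat\sigma(S)=\beta(G,a)+|E|-a^*(S)$. By Lemmas~\ref{lem-model}
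and~\ref{lem-shrink},
\begin{equation}
\label{eq-star}
\alpha(G^*,a^*)=\beta(G,a)+|E|=\beta(G^*,a^*).
\end{equation}
This proves that (ii) implies (iii). Together with Lemma~\ref{lem-shrink}, it
also proves the last sentence of the theorem.

Assume (i). Then $(G,a)$ is rigid by Lemma~\ref{lem-lo}, so $G$ and $G^*$ are
connected. For each edge $e=uv$ of $G$, Lemma~\ref{lem-basic}(A) provides a
maximum worth set avoiding $u$ and $v$, and another containing both. Extending
them as above, we obtain maximum weight stable sets of $G^*$ of the form
$$
S+p_e,\qquad S+r_e,\qquad S',
$$
where $S$ avoids $u,p_e,r_e,v$ and $S'$ contains $u$ and $v$.

Let $g$ be an affine function vanishing on the maximum weight stable sets of
$G^*$. Comparing $S+p_e$ with $S+r_e$ shows that $p_e$ and $r_e$ have the same
coefficient in $g$. Thus $g\in\hat\cQ$, and $g$ is a multiple of $\hat\sigma$
by Lemma~\ref{lem-model}. Hence $(G^*,a^*)$ is a facet-graph. The sets
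$S'+p_e$, $S+p_e+r_e$ and $S'+r_e$ induce only the edge $up_e$, $p_er_e$ and
$r_ev$, respectively, so these edges have positive strength. No strength
exceeds $1$, because every edge of $G^*$ has an end of weight $1$. This
proves (ii).

Assume (iii). By Lemmas~\ref{lem-lo} and~\ref{lem-shrink} it is enough to show
that $(H,b)$ is rigid. Let $q\in\cQ(H)$ vanish on all maximum worth sets. As
$\alpha(H,b)=\beta(H,b)$, these include the maximum weight stable sets. On
stable sets, $q$ is affine and $\sigma_H$ is the slack of a facet. After
subtracting a multiple of $\sigma_H$, we may therefore assume that $q$ vanishes
on all stable sets, that is, $q(S)=\sum_{e\in E(S)}y_e$. For any edge $e$ of
$H$, the graph $H-e$ has a stable set $S$ of weight $\alpha(H,b)+1$. In $H$
this set induces exactly the edge $e$, so its worth is $\beta(H,b)$ and
$y_e=q(S)=0$. Hence $q=0$, and (i) follows.
\end{proof}

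The hypothesis $\alpha(H,b)=\beta(H,b)$ is the weakest possible. Indeed, by
Lemma~\ref{lem-shrink}, the defect of $(H,b)$ exceeds the subdefect of each of
its shrinkings by exactly $2\big(\beta(H,b)-\alpha(H,b)\big)$.

The degree bound and the finite basis theorem for facet-defining graphs
\cite[Corollaries~1 and~2]{DFJ09} use the connection only through the
implication from (i) to (ii) and the value of the defect of $(G^*,a^*)$. They
are therefore not affected by the correction.

\section{A $1$-critical facet-graph that is not facet-defining}
\label{sec-example}

Take a triangle on $U=\{u_1,u_2,u_3\}$ with weights $3$, and a disjoint cycle
$C=z_1z_2z_3z_4z_5$ with weights $2$. Join every vertex of $U$ to every vertex
of $C$, and call the result $(G,a)$. Let $(H,b)$ be the unit odd subdivision in
which the three edges of the triangle are kept and the other $20$ edges become
paths of length $3$. It has $48$ vertices and total weight $59$.

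\begin{prop}
\label{prop-example}
The weighted graph $(H,b)$ is a $1$-critical facet-graph with defect $9$ and
subdefect $7$. Neither $(H,b)$ nor its shrinking $(G,a)$ is facet-defining.
\end{prop}

\begin{proof}
Let $J\subseteq U$ have $j$ elements and let $Y\subseteq V(C)$. If the edges of
the triangle are not counted, the worth of $J\cup Y$ in $G$ is
$$
f_j(Y):=3j+(2-j)|Y|-\|Y\|.
$$
The maxima of these four functions are as follows.
\begin{center}
\begin{tabular}{c|c|l}
$j$ & $\max f_j$ & sets $Y$ attaining the maximum\\ \hline
$0$ & $5$ & complements of stable sets of $C$\\
$1$ & $5$ & nonadjacent pairs, and triples inducing one edge\\
$2$ & $6$ & stable sets of $C$\\
$3$ & $9$ & the empty set
\end{tabular}
\end{center}
Subtracting $\binom j2$ gives $5,5,5,6$. So $\beta(G,a)=6$, and $U$ is the only
maximum worth set of $(G,a)$. By Lemma~\ref{lem-basic}, $(G,a)$ is not rigid.
By Lemma~\ref{lem-shrink}, neither is $(H,b)$, and $\beta(H,b)=26$. By
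Lemma~\ref{lem-lo}, neither graph is facet-defining.

Consider the subsets of $V(H)$ that meet $V(G)$ in $J\cup Y$ and induce no edge
outside the triangle. Each of the $20$ paths can contribute one new vertex
unless both its ends lie in $J\cup Y$, so the largest weight of such a subset
is $20+f_j(Y)$. Hence $\alpha(H,b)=25$, and each edge of the triangle has
strength $1$. The defect is $59-50=9$ and the subdefect is $59-52=7$.

Next we show that the weighted wheel $W_i$ induced in $G$ by $V(C)$ and
$u:=u_i$ is rigid. (It corresponds to a bicycle wheel inequality of Barahona,
Gr\"otschel and Mahjoub~\cite{BGM85}.) Its maximum worth sets are given by the
first two rows of the table. Let $q$, written as in~\eqref{eq-q}, vanish on
them. With indices modulo $5$, the set $\{u,z_k,z_{k+1},z_{k+3}\}$ has maximum
worth, and still does after $z_k$ or $z_{k+1}$ is removed. Therefore
$$
y_z+y_{uz}+y_e=0\qquad\text{whenever $z$ is an end of an edge $e$ of $C$.}
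$$
So $y_e$ is the same for all edges of $C$, and by subtracting a multiple of
$\sigma_{W_i}$ we may assume that it is $0$. Comparing $V(C)$ with $V(C)-z$ now
gives $y_z=0$, whence $y_{uz}=0$. Then $c=0$ by the first row of the table, and
$y_u=0$ by the second. Thus $W_i$ is rigid.

By Lemma~\ref{lem-lo}, Theorem~\ref{th-main} and~\eqref{eq-star}, the full
subdivision $W_i^*$ is a $1$-critical facet-graph whose maximum stable set
weight is $5+10=15$. It is an induced subgraph of $H$. Let $R_i$ consist of the
ten new vertices adjacent to the two vertices of $U-u_i$. This set is stable
and has no neighbor in $W_i^*$. So adding $R_i$ turns every maximum weight
stable set of $W_i^*$ into one of $H$. For the same reason, every edge of
$W_i^*$ has positive strength in $H$, and this strength is $1$ because the edge
has an end of weight $1$. All edges of $H$ have now been shown to have
strength $1$.

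Finally, let $g$ be an affine function vanishing on the maximum weight stable
sets of $H$. Then $S\mapsto g(S\cup R_i)$ vanishes on those of $W_i^*$. So
there is a number $\mu_i$ such that every vertex $v$ of $W_i^*$ has coefficient
$\mu_i\,b(v)$ in $g$. The three graphs $W_i^*$ cover $V(H)$ and share $z_1$, so
the $\mu_i$ are equal and $g$ is a multiple of $25-b(S)$. As $H$ is connected,
$(H,b)$ is a facet-graph.
\end{proof}

The example also shows where the argument of~\cite{DFJ09} breaks down. Lemma~1
there says that any set of edges of a critical facet-graph can be subdivided
simultaneously, with new weights equal to the original strengths, without
changing the defect. But subdividing the three edges of the triangle of $H$
produces $(G^*,a^*)$, whose defect is $7$ and not $9$. The reason is that
subdividing some edges can raise the strength of others: once $u_1u_2$ and
$u_1u_3$ are subdivided, deleting $u_2u_3$ raises the maximum stable set weight
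from $27$ to $29$. Wolsey's construction for a single edge is not in question.
The graph $(H,b)$ likewise contradicts Lemma~3 of~\cite{DFJ09}, and Theorem~5
there, which is attributed to~\cite{F06}. These remarks concern the statements
as they are formulated in~\cite{DFJ09}.

\end{document}
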